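\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{CDT}{Cobar Duality Theorem}
\newtheorem*{BDT}{Bar Duality Theorem}
\newtheorem*{AWT}{Alexander-Whitney Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Conventions}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}[1]{\mathscr{#1}}
\newcommand{\acirc}{\circ_{\op A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HomA}{\operatorname{Hom}_{\op A}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\hMult}{\widehat{\operatorname{Mult}}}
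\newcommand{\ttm}{\cat{Mod}^{\mathrm{tt}}_{\op A}}
\newcommand{\Om}{\Omega}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\del}{\partial}

\begin{document}

\title{Diffraction is a cobar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hess, Parent and Scott attach to every symmetric sequence $\op X$ of chain coalgebras a bimodule $\Phi(\op X)$ over the associative operad, which governs the $\op X$-parametrized maps between bar constructions and between cobar constructions. One value of $\Phi$ is a co-ring describing the categories $\cat{DASH}$ and $\cat{DCSH}$ of Gugenheim and Munkholm.

We give short proofs of their Cobar Duality, Bar Duality and Alexander-Whitney Theorems over any commutative ring. The bimodule $\Phi(\op X)$ is the cobar construction on a coalgebra in right modules. Bar duality is then the bar-cobar adjunction, and cobar duality is the interchange of the two variables of a twisting cochain. The existence statements, including those for double bar and cobar constructions, come from a geometric series. We also make explicit the conventions on morphisms and on infinite sums without which the original statements fail.
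\end{abstract}

\maketitle

\section{Introduction}

Many chain maps that occur in topology preserve products, or coproducts, only up to a coherent system of homotopies. Gugenheim and Munkholm \cite{GM} made such systems the morphisms of two categories. For chain algebras, $\cat{DASH}(A,A')$ is the set of coalgebra maps $BA\to BA'$ between bar constructions. For chain coalgebras, $\cat{DCSH}(C,C')$ is the set of algebra maps $\Om C\to\Om C'$ between cobar constructions.

Hess, Parent and Scott \cite{HPS} showed that a single object governs both categories. It is a \emph{co-ring} $\op F$ over the associative operad $\op A$, that is, a comonoid in $\op A$-bimodules. They deduced this from two duality theorems for their \emph{diffracting functor} $\Phi$, of which $\op F$ is one value. In this article we give short proofs of these results, taking only definitions from \cite{HPS}.

We begin with the statements; the terminology is explained fully in sections \ref{sec:modules} and \ref{sec:diffraction}. A chain complex $V$ gives two symmetric sequences, with $\op T(V)(n)=V^{\otimes n}$ and $c(V)(n)=V$ for $n\geq1$. The first turns chain coalgebras into right $\op A$-modules, and the second turns chain algebras into left $\op A$-modules. The functor $\Phi$ assigns an $\op A$-bimodule to each \emph{level comonoid} $\op X$, i.e., to each symmetric sequence of chain coalgebras $\op X(m)$, $m\geq1$.

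Let $\Mult_{\op X}(\Om C,\Om C')$ be the set of multiplicative tensor morphisms $\op T(\Om C)\circ\op X\to\op T(\Om C')$. These are the families of equivariant chain maps
\[
\varphi_m:\Om C\otimes\op X(m)\to(\Om C')^{\otimes m}\qquad(m\geq1)
\]
such that, if $\Delta x=\sum x'\otimes x''$, then
\begin{equation}\label{eq:mult}
\varphi_m(ab\otimes x)=\sum(-1)^{|b||x'|}\varphi_m(a\otimes x')\,\varphi_m(b\otimes x'').
\end{equation}
The algebra $(\Om C')^{\otimes m}$ has the completion
\[
\hOm_mC'=\prod_{n_1,\dots,n_m\geq1}(s^{-1}C')^{\otimes n_1}\otimes\cdots\otimes(s^{-1}C')^{\otimes n_m},
\]
to which it is equal if $C'$ is concentrated in degrees $\geq2$. We put $\hOm=\hOm_1$, and we write $\hMult$ in place of $\Mult$ when $\varphi_m$ is allowed to take values in $\hOm_mC'$.

\begin{CDT}
For all level comonoids $\op X$ and chain coalgebras $C$, $C'$, there is a natural bijection
\[
\Ind:\ttm\big(\op T(C)\acirc\Phi(\op X),\op T(C')\big)\xrightarrow{\ \cong\ }\hMult_{\op X}(\Om C,\Om C'),
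\]
whose source is the set of transposed tensor morphisms of right $\op A$-modules. The locally finite morphisms correspond exactly to $\Mult_{\op X}(\Om C,\Om C')$.
\end{CDT}

\begin{BDT}
For all level comonoids $\op X$ and left $\op A$-modules $\op M$, $\op N$, there is a natural bijection
\[
\Ind:{}_{\op A}\cat{Mod}\big(\Phi(\op X)\acirc\op M,\op N\big)\xrightarrow{\ \cong\ }\cat{Coalg}(\op X\circ B\op M,B\op N).
\]
In particular, for chain algebras $A$, $A'$, the uniform morphisms of left modules $\Phi(\op X)\acirc c(A)\to c(A')$ correspond naturally to the uniform comultiplicative morphisms $\op X\circ c(BA)\to c(BA')$.
\end{BDT}

Being natural, both bijections apply objectwise to diagrams of (co)algebras, which is the form they take in \cite{HPS}. Their inverses are the linearization maps of that paper.

Let $\op J$ be the unit of the composition product, and let $\op F=\Phi(\op J)$. The morphisms $\op F\acirc c(A)\to c(A')$ and $\op T(C)\acirc\op F\to\op T(C')$ occurring above are called \emph{$\op F$-governed}. They are composed by means of the coproduct of $\op F$.

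\begin{AWT}\leavevmode
\begin{enumerate}
\item $\cat{DASH}$ is isomorphic to the category of chain algebras and uniform $\op F$-governed morphisms, and $\cat{DCSH}$ to the category of chain coalgebras and locally finite $\op F$-governed morphisms.
\item The counit $\op F\to\op A$ is a quasi-isomorphism, and $\op F$ is the two-sided Koszul resolution of $\op A$.
\end{enumerate}
Suppose further that $X$ and $Y$ are functors on a category with models, that $X$ is free and globally connective, that $Y$ is acyclic, and that $\tau:X\to Y$ is a natural chain map.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $X$ and $Y$ take values in chain algebras, then $\tau$ is the linear part of a natural coalgebra map $\theta:BX\to BY$. If $BX$ and $BY$ carry natural associative products, then $\theta$ is the linear part of a natural coalgebra map $B^2X\to B^2Y$.
\item If $X$ and $Y$ take values in chain coalgebras, then $\tau$ is the linear part of a natural algebra map $\theta:\Om X\to\hOm Y$. If $\theta$ lands in $\Om Y$, and $\Om X$ and $\Om Y$ carry natural coassociative coproducts, then $\theta$ is the linear part of a natural algebra map $\Theta:\Om^2X\to\hOm\Om Y$. The map $\theta$ lands in $\Om Y$ whenever $X$ is conilpotent, and $\Theta$ lands in $\Om^2Y$ whenever $\Om X$ is.
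\end{enumerate}
\end{AWT}

These statements differ from the printed ones in two respects. First, the proofs in \cite{HPS} tacitly treat each morphism of symmetric sequences as given by one family of maps, such as $\{\varphi_m\}$. The words ``tensor'' and ``uniform'' make this explicit. Second, $\Ind$ is defined there by an infinite sum, which need not lie in the cobar construction. We let it lie in the completion and determine when it is finite. The same issue accounts for the last sentence of (4). The conilpotence in that sentence is automatic for $\theta$ when $X$ comes from connected coalgebras, and for $\Theta$ when $X$ comes from simply connected ones. In section \ref{sec:examples} we show that the statements are false if these points are ignored.

Our proofs rest on three observations. The first is that
\[
\Phi(\op X)=\Om(\op X\circ B\op A),
\]
where $B$ and $\Om$ are the ordinary bar and cobar constructions, carried out in right $\op A$-modules. Bar duality follows at once. The second is that both sides of the Cobar Duality Theorem are the set of twisting cochains
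\[
C\otimes(\op X\circ B\op A)\longrightarrow\op T(C'),
\]
viewed as functions of one variable or of the other. No compatibility with differentials is left to check. The third is that the map $\tau$ in (3) and (4) is null-homotopic. A geometric series extends any null-homotopic chain map to a map of (co)bar constructions that is again null-homotopic, so the step can be repeated.

In \cite{HPS}, by comparison, $\Phi$ is assembled from a simplicial and a cosimplicial differential, and induction and linearization are constructed separately and checked against these differentials. The existence statements are reached through bundles of bicategories and an induction on three indices. The closest later work is that of Hess and Scott \cite{HS}; see also \cite{HPS2}. They prove the analogue of (1) for every Koszul operad, with parametrized versions and existence theorems in the associative case. They work with complexes that are degreewise finitely generated and projective, and use twisting structures and cotensor products over cooperads. Like \cite{HPS}, we treat only the associative operad. We need neither these tools nor the restriction on the complexes.

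Several of our ingredients are due to others. The idea of obtaining the co-ring from the comonad of an adjunction is in \cite{HS}, and the relation between $\Om BA$ and the two-sided Koszul complex is standard \cite[Chapter 11]{LV}. The right module $B\op A$ is Fresse's bar module \cite{F2}. Lyubashenko \cite{Ly} describes maps out of tensor products of bar constructions by operadic modules. Condition \eqref{eq:mult} is Sweedler's notion of measuring \cite{Sw}, whose interaction with convolution and with (co)bar constructions is developed by Anel and Joyal \cite{AJ}. The geometric series is the familiar gauge transform of the zero twisting cochain. For homotopies of twisting cochains see \cite{Mu}, and for the homotopy invariance of strongly homotopy maps see \cite{Ma}.

\begin{notn}
Chain complexes are $\mathbf Z$-graded over a commutative ring $R$ and need not be bounded. We follow the Koszul sign rule, and $\del f=df-(-1)^{|f|}fd$ for a homogeneous map $f$. Algebras and coalgebras are differential graded, (co)associative and without (co)unit unless otherwise stated. An augmented algebra is to be replaced by its augmentation ideal, and dually. We write $\Delta^{(n)}$ for the iterated coproduct with $n$ outputs. A coalgebra is \emph{conilpotent} if each element is killed by some $\Delta^{(n)}$. The symbol $\vec n$ denotes a tuple $(n_1,\dots,n_m)$ of positive integers with sum $n$. Level comonoids vanish in level $0$, a level that $\Phi$ ignores.
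\end{notn}

\tableofcontents

\section{Modules and twisting cochains}\label{sec:modules}

This section collects the standard facts that we use and specifies the morphisms that occur in the theorems.

\subsection{Modules as algebras}

We regard a symmetric sequence as a functor from finite sets and bijections to chain complexes. The graded tensor product and the composition product are
\[
(\op M\odot\op N)(I)=\bigoplus_{I=I_1\sqcup I_2}\op M(I_1)\otimes\op N(I_2),
\qquad
\op M\circ\op N=\bigoplus_{m\geq0}\op M(m)\otimes_{\Sigma_m}\op N^{\odot m}.
\]
A chain complex is identified with a sequence concentrated in level $0$, and $\op J$ is $R$ concentrated in level $1$. A basis of $\op A(I)$ consists of the nonempty words in which each letter of $I$ occurs exactly once. For a right module $\op M$ and a left module $\op N$, the coequalizer of $\op M\circ\op A\circ\op N\rightrightarrows\op M\circ\op N$ is denoted $\op M\acirc\op N$. We use the following elementary facts, for which see \cite{F1} or the background part of \cite{F2}.

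\begin{enumerate}
\item[(M1)] Right $\op A$-modules form a symmetric monoidal category under $\odot$. Left $\op A$-modules are the algebras for $\odot$ in symmetric sequences, and $\op A$-bimodules are the algebras in right modules.
\item[(M2)] For a left module $\op N$, the functor $-\acirc\op N$ is a strong symmetric monoidal dg functor, naturally in $\op N$. It preserves colimits and tensor products with chain complexes, and it sends the algebra $\op A$ to the algebra $\op N$. If $\op N$ is a bimodule, its values are right modules. The product $\acirc$ is associative.
\item[(M3)] The right module $\op A^{\odot n}=\op J^{\odot n}\circ\op A$ is free on one generator of level $n$. Thus $\HomA(\op A^{\odot n},\op M)\cong\op M(n)$, where $\HomA$ is the chain complex of right $\op A$-linear maps of all degrees.
\end{enumerate}

\subsection{Tensor morphisms and uniform morphisms}\label{ssec:morphisms}

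The sequence $\op T(V)$, with $\op T(V)(I)=V^{\otimes I}$ and $\op T(V)(\varnothing)=R$, is a commutative unital algebra for $\odot$. For any sequence $\op Y$ with $\op Y(0)=0$,
\begin{equation}\label{eq:free}
\op T(V)\circ\op Y=\bigoplus_{k\geq0}\big((V\otimes\op Y)^{\odot k}\big)_{\Sigma_k}
\end{equation}
is the free commutative unital algebra on $V\otimes\op Y$. A \emph{tensor morphism} $\op T(V)\circ\op Y\to\op T(W)$ is a map of unital algebras. By \eqref{eq:free}, it amounts to a family of equivariant chain maps $V\otimes\op Y(m)\to W^{\otimes m}$.

In level $I$, the sequence \eqref{eq:free} has one summand for each partition of $I$, and on that summand a tensor morphism is the tensor product of the maps attached to the blocks. The multiplicativity condition of \cite{HPS} can therefore be checked on a single block, where it is \eqref{eq:mult}.

If $C$ is a chain coalgebra, the iterated coproducts $C\otimes\op A(n)\to C^{\otimes n}$ define a tensor morphism $\rho:\op T(C)\circ\op A\to\op T(C)$. This action makes $\op T(C)$ a commutative unital algebra in right modules. By (M2), so is $\op T(C)\acirc\op N$ for any bimodule $\op N$.

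\begin{defn}\label{def:tt}
A \emph{transposed tensor morphism} $\op T(C)\acirc\op N\to\op T(C')$ is a map of unital algebras in right $\op A$-modules. The set of these is $\ttm(\op T(C)\acirc\op N,\op T(C'))$.
\end{defn}

When $\op N(0)=0$, these are the bimodule maps that are the identity of $R$ in level $0$. Remark \ref{rmk:transpose} explains the name.

On the algebra side, $c(V)(0)=0$, so $(\op Y\circ c(V))(I)$ has one summand $\op Y(m)\otimes V^{\otimes m}$ for each partition of $I$ into $m$ nonempty blocks. A chain map
\[
f:\op Y\circ V=\bigoplus_m\op Y(m)\otimes_{\Sigma_m}V^{\otimes m}\longrightarrow W,
\]
applied to every such summand, gives a morphism $\op Y\circ c(V)\to c(W)$ from which $f$ can be recovered. We call these morphisms \emph{uniform}. Module actions, level coproducts and composites are computed summand by summand, by formulas that do not depend on the blocks. Hence a uniform morphism descends to $\acirc$, is left linear, or is comultiplicative precisely when $f$ has the corresponding property, and uniform morphisms compose as the maps $f$ do. To work with uniform morphisms is therefore to replace $c(A)$ by $A$, placed in level $0$. We do so in the proofs below.

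\subsection{Twisting cochains}

The following classical material \cite{HMS}, \cite[Chapter 2]{LV} applies equally to chain complexes, symmetric sequences and right modules. If $K$ is a coalgebra and $N$ is an algebra, the complex of maps $K\to N$ is a chain algebra under the convolution product $f*g=\mu(f\odot g)\Delta$. A \emph{twisting cochain} is an element $t$ of degree $-1$ with $\del t=t*t$.

The cobar construction $\Om K=\bigoplus_{n\geq1}(s^{-1}K)^{\odot n}$ is a free graded algebra. The bar construction $BN=\bigoplus_{n\geq1}(sN)^{\odot n}$ is a cofree conilpotent graded coalgebra.\footnote{The direct product written in \cite{HPS} agrees with this sum for nonnegatively graded algebras. In general deconcatenation does not make the product a coalgebra.} Their differentials are the unique derivation and coderivation for which the canonical maps $\iota:K\to\Om K$ and $\pi:BN\to N$ are twisting cochains. A map of graded algebras out of $\Om K$ commutes with the differentials if it does so on generators, and dually. Composition with $\iota$ and with $\pi$ thus gives natural bijections
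\begin{equation}\label{eq:adj}
\cat{Alg}(\Om K,N)\cong\Tw(K,N)\cong\cat{Coalg}(K,BN),
\end{equation}
the first for all $K$ and the second for conilpotent $K$. The coalgebra map corresponding to $t$ is $\sum_n(st)^{\odot n}\Delta^{(n)}$. We write $\eta:K\to B\Om K$ and $\varepsilon:\Om BN\to N$ for the unit and counit of this adjunction, so that $\pi\eta=\iota$ and $\varepsilon\iota=\pi$.

\section{Diffraction and the bar module}\label{sec:diffraction}

In this section we identify the diffracting functor with a cobar construction.

By (M1), $\op A$ is an algebra in right modules, so $\op B=B\op A$ is a coalgebra in right modules. A basis of $\op B(I)$ consists of the \emph{bar words} $[a_1|\cdots|a_n]$, where the $a_i$ are nonempty words that together use each letter of $I$ once.

If $\op X$ is a level comonoid and $K$ is a coalgebra, then $\op X(m)\otimes K^{\odot m}$ is a tensor product of coalgebras, on which $\Sigma_m$ acts by coalgebra automorphisms. The coproduct descends to the coinvariants, so $\op X\circ K$ is a coalgebra, conilpotent if $K$ is. A coalgebra map out of $\op X\circ K$ is a family of $\Sigma_m$-invariant coalgebra maps out of the $\op X(m)\otimes K^{\odot m}$.

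We recall the definition of $\Phi$ from \cite{HPS}. For $n\geq1$, let $\op S(n)$ be the sign representation on a generator $s_{n-1}$ of degree $n-1$. Let $\op A^\perp$ be the levelwise tensor product of $\op S$ with the linear dual of $\op A$, so that $\op A^\perp(n)$ is $\Sigma_n$-free on a generator $\alpha_n$. As a graded bimodule,
\[
\Phi(\op X)=\op A\circ\op V_{\op X}\circ\op A,\qquad\op V_{\op X}=(\op S\otimes\op X)\circ\op A^\perp .
\]
Write $\alpha_{\vec n}=\alpha_{n_1}\otimes\cdots\otimes\alpha_{n_m}$. The differential of a generator $s_{m-1}x\otimes\alpha_{\vec n}$ has three parts, with signs left to the Koszul rule.
\begin{enumerate}
\item[(a)] Apply $d$ to $x$.
\item[(b)] In all possible ways, lower one entry $n_r>1$ by one and let the product $\delta\in\op A(2)$ act at an input of the $r$th block.
\item[(c)] Sum the products $(s_{m-1}x'\otimes\alpha_{\vec\imath})\cdot(s_{m-1}x''\otimes\alpha_{\vec\jmath})$ over the terms of $\Delta x$ and the decompositions $\vec n=\vec\imath+\vec\jmath$.
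\end{enumerate}

\begin{prop}\label{prop:phi}
There is a natural isomorphism of bimodules $\Phi(\op X)\cong\Om(\op X\circ\op B)$.
\end{prop}

\begin{proof}
Moving suspensions gives $(\op S\otimes\op Y)\circ\op Z\cong s^{-1}(\op Y\circ s\op Z)$ whenever $\op Y(0)=0$. Applying this twice, we find isomorphisms of graded right modules
\[
\op A^\perp\circ\op A\cong s^{-1}\op B,\qquad\op V_{\op X}\circ\op A\cong s^{-1}(\op X\circ\op B).
\]
Since $\op A\circ-$ is the free algebra functor, the two graded bimodules agree. Up to sign, $s_{m-1}x\otimes\alpha_{\vec n}$ corresponds to $s^{-1}(x\otimes b_{\vec n})$, where
\[
b_{\vec n}=[1|\cdots|n_1]\otimes\cdots\otimes[n-n_m+1|\cdots|n]\in\op B^{\odot m}(n).
\]
The cobar differential $d\iota=-\iota d+\iota*\iota$ applies $d$ to $x$, deletes one bar, or applies $\Delta$ to $x$ while cutting each of the $m$ bar words in two. These are (a), (b) and (c), with their signs now specified.
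\end{proof}

\begin{rmk}\label{rmk:transpose}
Letters keep their names when bar words are cut, which is what makes (c) equivariant. For example, the coproduct of $x\otimes[1|2]\otimes[3|4]$ is
\[
\sum\pm\big(x'\otimes[1]\otimes[3]\big)\odot\big(x''\otimes[2]\otimes[4]\big).
\]
On the corresponding term of (c), a tensor morphism produces factors labelled $1,3,2,4$. Putting them in order is the transposition that \cite{HPS}, where labels are not displayed, writes into the definition of a transposed tensor morphism. That definition imposes its condition on the restriction to $\op T(C)\circ\op V_{\op X}$. This agrees with Definition \ref{def:tt}, because a right linear map out of the graded algebra $(\op T(C)\circ\op V_{\op X})\circ\op A$ preserves products if and only if its restriction does.
\end{rmk}

\begin{cor}\label{cor:phi}
For every left module $\op M$, there are natural isomorphisms of coalgebras $\op B\acirc\op M\cong B\op M$ and of algebras $\Phi(\op X)\acirc\op M\cong\Om(\op X\circ B\op M)$.
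\end{cor}

\begin{proof}
The constructions $B$, $\op X\circ-$ and $\Om$, differentials included, are built from tensor products, suspensions, sums, coinvariants and the given (co)products. By (M2), the functor $-\acirc\op M$ preserves all of these and sends $\op A$ to $\op M$.
\end{proof}

For the same reason, $-\acirc\op M$ preserves $\iota$, $\pi$, $\eta$ and $\varepsilon$.

\section{The two duality theorems}

We now derive both duality theorems from Proposition \ref{prop:phi}.

\subsection{Cobar duality}

The main step moves a cobar construction from one variable to the other.

\begin{prop}\label{prop:exchange}
Let $K$ be a coalgebra in right modules, and let $C$, $C'$ be chain coalgebras. There is a natural bijection
\[
\ttm\big(\op T(C)\acirc\Om K,\op T(C')\big)\cong\cat{Alg}\big(\Om C,\HomA(K,\op T(C'))\big),\qquad\theta\mapsto\theta^\flat,
\]
where
\begin{equation}\label{eq:flat}
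\theta^\flat(s^{-1}c)(b)=(-1)^{|c|}\,\theta(c\otimes s^{-1}b)\qquad(c\in C,\ b\in K).
\end{equation}
\end{prop}

\begin{proof}
Put $\op N=\Om K$ and $\op E=\op T(C')$. By \eqref{eq:free}, a map $\theta:\op T(C)\circ\op N\to\op E$ of unital algebras in right modules is the same as a map of right modules $C\otimes\op N\to\op E$. Both arrows $\op T(C)\circ\op A\circ\op N\rightrightarrows\op T(C)\circ\op N$ are maps of unital algebras. Hence $\theta$ coequalizes them if and only if it does so on the generators $C\otimes(\op A\circ\op N)$, that is, if and only if
\[
\theta(c\otimes y_1\cdots y_k)=\sum\pm\,\theta(c_1\otimes y_1)\cdots\theta(c_k\otimes y_k)
\]
for all $y_i\in\op N$, where $\Delta^{(k)}c=\sum c_1\otimes\cdots\otimes c_k$. This says that the adjoint $\op N\to\Hom(C,\op E)$ is an algebra map, where $\Hom(C,\op E)$ is formed levelwise and carries the convolution product. By \eqref{eq:adj}, the left-hand set of the proposition is therefore $\Tw(K,\Hom(C,\op E))$, and the right-hand set is $\Tw(C,\HomA(K,\op E))$.

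The tensor-hom adjunction gives isomorphisms of convolution algebras
\[
\HomA\big(K,\Hom(C,\op E)\big)\cong\HomA(C\otimes K,\op E)\cong\Hom\big(C,\HomA(K,\op E)\big),
\]
which identify the solutions of $\del t=t*t$. In the middle algebra $\theta$ corresponds to $\theta(1\otimes\iota)$, whence \eqref{eq:flat}.
\end{proof}

It remains to compute the algebra $\HomA(K,\op T(C'))$ for $K=\op X\circ\op B$.

\begin{lem}\label{lem:yoneda}
For every chain coalgebra $C$ and every $m\geq1$, there is a natural, $\Sigma_m$-equivariant isomorphism of chain algebras $\hOm_mC\cong\HomA(\op B^{\odot m},\op T(C))$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:exchange} to $1\acirc\varepsilon:\op T(C)\acirc\Om\op B\to\op T(C)$. We obtain a map of chain algebras
\begin{equation}\label{eq:u}
u:\Om C\to\HomA(\op B,\op T(C)),\qquad u(s^{-1}c)=(-1)^{|c|}j_c\,\pi,
\end{equation}
where $j_c:\op A\to\op T(C)$ is the right linear map sending the operad unit to $c$. Since $\op T(C)$ is commutative,
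\[
u_m(w_1\otimes\cdots\otimes w_m)=\mu\big(u(w_1)\odot\cdots\odot u(w_m)\big)
\]
defines an equivariant map of chain algebras $(\Om C)^{\otimes m}\to\HomA(\op B^{\odot m},\op T(C))$.

Now forget the differentials. By (M3), the right module $\op B^{\odot m}$ is free on the elements $b_{\vec n}$. The target of $u_m$ is thus a product of shifted copies of $C^{\otimes n}$, one for each $\vec n$. By \eqref{eq:u}, the image of $s^{-1}c_1\otimes\cdots\otimes s^{-1}c_n$, taken in the summand $\vec n$ of $(\Om C)^{\otimes m}$, sends $b_{\vec n}$ to $\pm c_1\otimes\cdots\otimes c_n$ and kills the other generators. The sign depends only on $\vec n$ and the degrees. So $u_m$ maps the summand $\vec n$ isomorphically onto the factor $\vec n$.

The product of these isomorphisms is the required map. It respects products and differentials because $u_m$ does, and because, on both sides, each component of a product or a differential depends on only finitely many components of its arguments.
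\end{proof}

\begin{defn}
A transposed tensor morphism $\theta:\op T(C)\acirc\Phi(\op X)\to\op T(C')$ is \emph{locally finite} if, for each $c\in C$ and $x\in\op X(m)$, we have $\theta(c\otimes s_{m-1}x\otimes\alpha_{\vec n})=0$ for all but finitely many $\vec n$.
\end{defn}

\begin{proof}[Proof of the Cobar Duality Theorem]
Take $K=\op X\circ\op B$ in Proposition \ref{prop:exchange}, so that $\Om K=\Phi(\op X)$. By adjunction and Lemma \ref{lem:yoneda},
\[
\HomA\big(\op X\circ\op B,\op T(C')\big)\cong\prod_{m\geq1}\Hom_{\Sigma_m}\big(\op X(m),\hOm_mC'\big)
\]
as convolution algebras. An algebra map from $\Om C$ to this product is precisely a family of equivariant chain maps $\varphi_m:\Om C\otimes\op X(m)\to\hOm_mC'$ satisfying \eqref{eq:mult}. This gives the natural bijection $\Ind$.

By \eqref{eq:flat}, the component $\vec n$ of $\varphi_m(s^{-1}c\otimes x)$ is, up to Koszul signs, the desuspension of $\theta(c\otimes s_{m-1}x\otimes\alpha_{\vec n})$. This is the formula for induction in \cite{HPS}. It shows that $\theta$ is locally finite if and only if each $\varphi_m$ sends $s^{-1}C\otimes\op X(m)$ into $(\Om C')^{\otimes m}$. By \eqref{eq:mult}, this holds if and only if each $\varphi_m$ takes all its values there.
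\end{proof}

\subsection{Bar duality}

For left modules no interchange of variables is needed.

\begin{proof}[Proof of the Bar Duality Theorem]
The coalgebra $\op X\circ B\op M$ is conilpotent. By (M1), Corollary \ref{cor:phi} and \eqref{eq:adj},
\[
{}_{\op A}\cat{Mod}\big(\Phi(\op X)\acirc\op M,\op N\big)\cong\cat{Alg}\big(\Om(\op X\circ B\op M),\op N\big)\cong\cat{Coalg}(\op X\circ B\op M,B\op N).
\]
Now let $\op M=A$ and $\op N=A'$ be chain algebras in level $0$. The last set then consists of the families of invariant coalgebra maps $\op X(m)\otimes(BA)^{\otimes m}\to BA'$, and section \ref{ssec:morphisms} gives the statement about uniform morphisms.
\end{proof}

\section{The co-ring $\op F$ and strongly homotopy maps}

In this section we prove the Alexander-Whitney Theorem.

\subsection{Composition of governed morphisms}

By section \ref{sec:diffraction}, $\op F=\Om B\op A$, and $\op F\acirc-$ is the functor $\Om B$. This functor is the comonad of the adjunction \eqref{eq:adj}. Evaluating the comonad at $\op A$ makes $\op F$ a co-ring, with counit $\varepsilon:\op F\to\op A$ and coproduct
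\[
\psi=\Om\eta:\op F\to\op F\acirc\op F,\qquad\text{where}\quad\eta:\op B\to B\Om\op B=\op B\acirc\op F.
\]
Put $f_n=s^{-1}[1|\cdots|n]$. Since $\eta$ cuts a bar word into consecutive pieces in all possible ways,
\[
\psi(f_n)=\sum_{\vec n}\pm f_m\otimes(f_{n_1}\otimes\cdots\otimes f_{n_m}).
\]
Also $\varepsilon(f_1)=1$, and $\varepsilon(f_n)=0$ for $n>1$. This is the co-ring structure of \cite{HPS}.

\begin{proof}[Proof of part (1)]
On chain algebras, the comonad defined by $\op F$ is $\Om B$. Its Kleisli category has morphism sets $\cat{Alg}(\Om BA,A')\cong\cat{Coalg}(BA,BA')$. As for any adjunction, this bijection respects identities and composition. The Kleisli category is therefore $\cat{DASH}$.

For coalgebras, the Cobar Duality Theorem with $\op X=\op J$ gives the bijection on morphisms. The identity morphism $1\acirc\varepsilon$ corresponds to the identity of $\Om C$, by the definition of $u$. We must show that $\Ind$ respects the composition
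\[
\theta'\bullet\theta=\theta'\,(\theta\acirc1)\,(1\acirc\psi).
\]
Given $\theta:\op T(C)\acirc\op F\to\op T(C')$, define
\[
\theta_*:\HomA(\op B,\op T(C))\to\HomA(\op B,\op T(C')),\qquad\theta_*(w)=\theta\,(w\acirc1)\,\eta.
\]
This is a map of convolution algebras, by (M2) and because $\theta$ is an algebra map and $\eta$ is a coalgebra map. We have $(\pi\acirc1)\eta=\iota$ and $(j_c\acirc1)(y)=c\otimes y$. Comparing \eqref{eq:flat} with \eqref{eq:u}, we see that $\theta_*u=\theta^\flat$ on generators, and hence everywhere. In other words, under Lemma \ref{lem:yoneda}, $\theta_*:\hOm C\to\hOm C'$ extends $\Ind\theta$.

Naturality of the unit gives $(1\acirc\psi)\eta=(B\Om\eta)\eta=(\eta\acirc1)\eta$. Therefore
\begin{align*}
(\theta'\bullet\theta)_*(w)
&=\theta'\,(\theta\acirc1)\,(w\acirc1\acirc1)\,(1\acirc\psi)\,\eta\\
&=\theta'\,(\theta\acirc1)\,(w\acirc1\acirc1)\,(\eta\acirc1)\,\eta
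=\theta'_*\theta_*(w).
\end{align*}
If $\theta$ and $\theta'$ are locally finite, restricting to $\Om C$ shows that $\theta'\bullet\theta$ is locally finite and that $\Ind(\theta'\bullet\theta)=\Ind\theta'\,\Ind\theta$.
\end{proof}

\subsection{The homology of $\op F$}

The argument below is the algebraic form of collapsing a cube onto a vertex; cubes are the classical parameter spaces for homotopy homomorphisms of monoids (cf.\ \cite{BV}).

\begin{proof}[Proof of part (2)]
As a graded bimodule $\op F=\op A\circ\op A^\perp\circ\op A$, and the cobar differential is
\[
df_n=\sum_{i=1}^{n-1}(-1)^i\big(f_i\cdot f_{n-i}-f_{n-1}\circ_i\delta\big),
\]
where $\circ_i\delta$ denotes the action of $\delta$ at the $i$th input. Thus $d$ splits a binary operation off the generator and moves it into the left or the right copy of $\op A$. This is the definition of the two-sided Koszul complex.

The differential preserves the order of the letters. So $\op F(n)$ is a sum of $n!$ copies of the subcomplex $F_n$ in which the order is $1,\dots,n$. A basis element of $F_n$ is specified by declaring each of the $n-1$ gaps between letters to be empty, a bar, or a break between cobar factors. The differential is a signed sum of all ways to turn one bar into an empty gap or a break.

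For $n\geq2$, the elements whose last gap is a break span the subcomplex $F_{n-1}\cdot s^{-1}[n]\cong F_{n-1}$. The quotient is $Q'\oplus Q''$, where the last gap is a bar in $Q'$ and empty in $Q''$. Here $Q''$ is a subcomplex, and the component $Q'\to Q''$ of the differential is an isomorphism. Hence the quotient is acyclic. By induction, $H_*(F_n)$ is free of rank one on the class of $s^{-1}[1]\cdots s^{-1}[n]$, which $\varepsilon$ sends to the word $1\cdots n$.
\end{proof}

\subsection{Existence of strongly homotopy structures}

The \emph{linear part} of a map of bar or cobar constructions is its component from words of length one to words of length one, with the suspensions removed.

\begin{prop}\label{prop:null}
Let $\tau=\del k:X\to Y$ be a null-homotopic chain map.
\begin{enumerate}
\item If $X$ and $Y$ are chain algebras, then $\tau$ is the linear part of a coalgebra map $\theta:BX\to BY$ of the form $\theta=\del H$.
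\item If $X$ and $Y$ are chain coalgebras, then $\tau$ is the linear part of an algebra map $\theta:\Om X\to\hOm Y$ of the form $\theta=\del H$. If $X$ is conilpotent, then $\theta$ lands in $\Om Y$. If $\theta$ lands in $\Om Y$, then so does $H$.
\end{enumerate}
In both cases $\theta$ and $H$ are natural in $(X,Y,k)$.
\end{prop}

\begin{proof}
Put $h=k\pi\in\Hom(BX,Y)$ in case (1), and $h=-\iota k\in\Hom(X,\hOm Y)$ in case (2). In either convolution algebra $h$ has degree $0$, and we set
\begin{equation}\label{eq:series}
t=\del h+h*\del h+h*h*\del h+\cdots.
\end{equation}
If the source is conilpotent, as it always is in case (1), the sum is finite on each element. In case (2) it always converges, since the $j$th term takes values in words of length at least $j$. By the Leibniz rule,
\[
\del t=\sum_{p,q\geq0}h^{*p}*\del h*h^{*q}*\del h=t*t,\qquad\text{and clearly}\qquad t=\del h+h*t.
\]
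Let $\theta$ correspond to $t$ under \eqref{eq:adj}. Since $\del h$ is $\tau\pi-k(\pi*\pi)$ in case (1) and $\iota\tau-(\iota*\iota)k$ in case (2), the linear part of $\theta$ is $\tau$. It remains to construct $H$.

(1) Put $H=-\sum_{n\geq1}\big(sh\otimes(st)^{\otimes(n-1)}\big)\Delta^{(n)}$. Then $\pi H=-h$ and $\Delta H=(H\otimes\theta)\Delta$. Both $G=\del H$ and $G=\theta$ satisfy $\Delta G=(G\otimes\theta)\Delta$. Such a map is determined by $\pi G$, since its component of length $n$ is $(s\pi G\otimes(st)^{\otimes(n-1)})\Delta^{(n)}$. Now
\[
\pi\,\del H=(\pi*\pi)H-\del(\pi H)=h*t+\del h=t=\pi\theta,
\]
so $\del H=\theta$.

(2) Put $H(s^{-1}x)=h(x)$ and $H(s^{-1}x\cdot w)=h(x)\theta(w)$ for $x\in X$ and $w\in\Om X$. Then $H\iota=h$ and $H\mu=\mu(H\otimes\theta)$. Both $G=\del H$ and $G=\theta$ satisfy $G\mu=\mu(G\otimes\theta)$, and such a map is determined by $G\iota$. Now
\[
(\del H)\iota=\del(H\iota)+H(\iota*\iota)=\del h+h*t=t=\theta\iota,
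\]
so $\del H=\theta$. The remaining assertions are visible in the formulas.
\end{proof}

Let $\cat D$ be a category with a set of objects $\mathfrak M$, the models. A functor $X$ from $\cat D$ to chain complexes is \emph{free} if there are homogeneous elements $x_{\mathfrak m}\in X(\mathfrak m)$ such that, for each object $D$, the $X(f)(x_{\mathfrak m})$ with $\mathfrak m\in\mathfrak M$ and $f:\mathfrak m\to D$ form an $R$-basis of $X(D)$. It is \emph{globally connective} if the complexes $X(D)$ have a common lower bound. A functor $Y$ is \emph{acyclic} if $H_*(Y(\mathfrak m))=0$ for all $\mathfrak m\in\mathfrak M$.

\begin{proof}[Proof of parts (3) and (4)]
The classical argument of \cite{EM} shows that $\tau=\del k$ for a natural $k$. Indeed, start with $k=0$ below the lower bound of $X$, and suppose that $k$ has been defined in degrees less than $n$, with $dk+kd=\tau$ there. If $|x_{\mathfrak m}|=n$, then $\tau x_{\mathfrak m}-kdx_{\mathfrak m}$ is a cycle of $Y(\mathfrak m)$, hence equal to $dy_{\mathfrak m}$ for some $y_{\mathfrak m}$. Put $k\big(X(f)x_{\mathfrak m}\big)=Y(f)y_{\mathfrak m}$.

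Proposition \ref{prop:null} now gives a natural $\theta$ with a natural null-homotopy $H$. For the statements about double bar and cobar constructions, apply Proposition \ref{prop:null} again, to $\theta=\del H$.
\end{proof}

\begin{rmk}
The second application needs no compatibility between the new (co)products and the existing structure on the (co)bar constructions. It produces a null-homotopic map once more, so the process continues to higher iterates as long as the required structure is given.
\end{rmk}

\section{Necessity of the conventions}\label{sec:examples}

We conclude with the examples promised in the introduction. None of them is needed for the proofs above. Throughout, $R=\mathbf F_2$ and $\op X=\op J$.

\begin{ex}[Tensor morphisms]
Let $C=C'$ be $R$ in degree $2$, with zero coproduct. Then $\Om C$ has exactly two algebra endomorphisms, so there are two transposed tensor morphisms $\op T(C)\acirc\op F\to\op T(C)$. But infinitely many endomorphisms of the symmetric sequence $\op T(\Om C)$ are multiplicative, since one may choose zero or the identity independently in each level.
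\end{ex}

\begin{ex}[Uniform morphisms]
Let $A=A'$ be the algebra $R$ in degree $0$. For degree reasons, a twisting cochain $B(c(A))\to c(A)$ is just an algebra endomorphism of $c(A)$, and this is determined by level $1$. So there are two left module maps $\op F\acirc c(A)\to c(A)$. But $c(BA)$ has infinitely many comultiplicative endomorphisms, again chosen level by level.
\end{ex}

\begin{ex}[Local finiteness]
Let $C=C'$ be $R$ in degree $1$, with zero coproduct. Then $\Om C=yR[y]$ with $|y|=0$. Its algebra endomorphisms form the countable set $yR[y]$, whereas the $\op F$-governed morphisms form the uncountable set $yR[[y]]$.
\end{ex}

\begin{ex}[Conilpotence]
Let $\cat D$ have a single object, which is a model, and a single morphism. Let $X=Rx$, with $|x|=0$ and $\Delta x=x\otimes x$. Let $Y=Ra\oplus Rb$, with $|a|=0$, $db=a$ and zero coproduct, and put $\tau(x)=a$. Then $X$ is free and globally connective, and $Y$ is acyclic. An algebra map $\Om X\to\Om Y$ with linear part $\tau$ would send $s^{-1}x$ to an element $w\neq0$ with $dw=w^2$. This is impossible, since $d$ preserves word length in $\Om Y$, while the longest component of $w$ has nonzero square. The completion in part (4) therefore cannot be omitted in general.
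\end{ex}

\end{document}
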